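\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\pmcg}{PMCG}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\vp}{\varphi}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\tg}{\widetilde\Gamma}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Centralizers determine the Polish topology of a mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ghaswala, Iyer, Lyman and Vlamis that the
mapping class group of a surface, or of a locally finite connected graph, carries only
one Polish group topology. The proof includes graphs of rank one, which they left open.
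\end{abstract}

\maketitle

\section{Introduction}

A \emph{Polish group topology} on a group is a group topology that is separable and
comes from a complete metric. A countable group has exactly one, the discrete topology.
An uncountable group may have many. For instance, \( (\Z/2)^{\mathbb N} \) has
discontinuous automorphisms, and each of them carries the product topology to a
different Polish group topology.

Let \( S \) be a \emph{surface}, by which we mean a connected, second countable
2-manifold with empty boundary, orientable or not. Its \emph{mapping class group}
\( \mcg(S) \) consists of all self-homeomorphisms of \( S \) up to isotopy. The
compact-open topology induces a Polish group topology on \( \mcg(S) \) (see \cite{HH}),
and Ghaswala, Iyer, Lyman and Vlamis \cite{GILV} showed that there is no other.

\begin{theorem}\label{thm:intro surfaces}
For every surface \( S \), there is exactly one Polish group topology on \( \mcg(S) \).
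\end{theorem}

For some surfaces this follows from the stronger property of automatic continuity, but
for others that property fails \cite{BDR}.

Now let \( \Gamma \) be a locally finite connected graph. Its \emph{rank} is the rank of
the free group \( \pi_1(\Gamma) \), and \( \mcg(\Gamma) \) consists of the proper
homotopy equivalences of \( \Gamma \) up to proper homotopy. Algom-Kfir and Bestvina
introduced this group and gave it a Polish group topology \cite[Section~4]{AB}. The next
theorem is proved in \cite{GILV} for ranks other than one.

\begin{theorem}\label{thm:intro graphs}
For every locally finite connected graph \( \Gamma \), there is exactly one Polish group
topology on \( \mcg(\Gamma) \).
\end{theorem}

An automorphism takes Polish group topologies to Polish group topologies, so the rank
hypothesis can also be removed from \cite[Corollary~1.3]{GILV}.

\begin{corollary}
For every locally finite connected graph \( \Gamma \), all automorphisms of
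\( \mcg(\Gamma) \) are continuous.
\end{corollary}

The strategy of \cite{GILV} is to describe a neighborhood subbasis of the identity in
algebraic terms. This is quick for surfaces and much harder for graphs. There the authors
pass to a doubled handlebody, use the theorem of \cite{HKRSU} to identify
\( \mcg(\Gamma) \) with the automorphism group of the sphere graph, and analyze
stabilizers of spheres through a sequence of lemmas in 3-manifold topology. For trees
they quote a theorem of Kallman \cite{Kallman}.

We never describe the topology. For uniqueness, it is enough to find \emph{a set of
elements with countable conjugacy classes whose common centralizer is trivial}. For
surfaces we take the Dehn twists, as \cite{GILV} does, and the saving is modest. For
graphs of rank at least two we take the maps that insert a loop into a single edge. One
cancellation argument with reduced paths shows that their centralizer is trivial
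(Proposition~\ref{prop:rank two}), and this replaces all of the 3-manifold topology.
Ranks one and zero each need a short separate argument.

Several of the ingredients are borrowed. The criterion is an exercise in Baire category,
and we claim no novelty for it; compare \cite[Proposition~1]{FS}. The loop insertions are
the word maps of Domat, Hoganson and Kwak \cite[Section~3.3]{DHK}. We use them as one
uses inner automorphisms, or point pushes, to detect an automorphism of a centerless
group. Lemma~\ref{lem:alexander} is a variant of the triviality criteria of
\cite[Section~3]{AB}, which also use a straight-line homotopy. Our treatment of trees
follows Kallman's idea of detecting disjoint supports by commutation.

Section~\ref{sec:open} contains the criterion. Section~\ref{sec:surfaces} applies it to
surfaces and Section~\ref{sec:graphs} to graphs. Both applications also cover suitable
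closed subgroups.

\section{Algebraically open subgroups}\label{sec:open}

We need two standard facts about Polish groups.

\begin{theorem}[Closed graph theorem {\cite[Theorems~9.10 and~14.12]{Kechris}}]
\label{thm:closed graph}
A homomorphism between Polish groups is continuous if its graph is closed. \qed
\end{theorem}

\begin{lemma}\label{lem:baire}
In a Polish group, a subgroup of countable index is open if it is closed or, more
generally, analytic.
\end{lemma}

\begin{proof}
By the Baire category theorem, the subgroup is not meager. If it is closed, it therefore
has an interior point and is open. If it is analytic, it has the Baire property, and
Pettis's theorem gives the same conclusion \cite[Theorems~21.6 and~9.9]{Kechris}.
\end{proof}

Call a subgroup of a group \( G \) \emph{algebraically open} if it is open in every
Polish group topology on \( G \).

\begin{lemma}\label{lem:criterion}
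If the algebraically open subgroups of \( G \) have trivial intersection, then \( G \)
has at most one Polish group topology.
\end{lemma}

\begin{proof}
Let \( \tau \) and \( \mu \) be Polish group topologies on \( G \), and suppose that
\( g_n \to g \) in \( \tau \) and \( g_n \to g' \) in \( \mu \). If \( H \) is
algebraically open, then \( g_n \in gH \cap g'H \) for large \( n \), so
\( g^{-1}g' \in H \). Hence \( g = g' \). The identity map \( (G,\tau) \to (G,\mu) \) and
its inverse thus have closed graphs, and Theorem~\ref{thm:closed graph} gives
\( \tau = \mu \).
\end{proof}

The centralizer of an element is closed in any Hausdorff group topology, and its index is
the size of the conjugacy class. By Lemma~\ref{lem:baire}, an element with countable
conjugacy class has an algebraically open centralizer. Lemma~\ref{lem:criterion} now
gives the following.

\begin{corollary}\label{cor:criterion}
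Suppose that \( D \subseteq G \) has trivial centralizer and that each element of \( D \)
has countable conjugacy class. Then \( G \) has at most one Polish group topology, and so
does every subgroup of \( G \) containing \( D \). \qed
\end{corollary}

\section{Surfaces}\label{sec:surfaces}

If \( \pi_1(S) \) is finitely generated, then \( \mcg(S) \) is countable. Otherwise
\( S \) has \emph{infinite type}. A \emph{curve} will be an isotopy class of simple
closed curves that do not bound a disk, a once-punctured disk or a M\"obius band. There
are countably many curves.

The \emph{Alexander method} states that a mapping class of an infinite-type surface is
trivial if it fixes every curve; see \cite{HMV} and, for non-orientable surfaces,
\cite[Theorem~1]{HH}. We first note that one-sided curves are not needed.

\begin{lemma}\label{lem:two-sided}
If \( S \) has infinite type and \( f \in \mcg(S) \) fixes every two-sided curve, then
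\( f = 1 \).
\end{lemma}

\begin{proof}
Let \( c \) be a one-sided curve with M\"obius neighborhood \( M \). In \( S \ssm M \),
choose disjoint subsurfaces \( X_1 \) and \( X_2 \), each bounded by a single curve, whose
complement still has infinite type. Joining \( X_i \) to \( M \) by a band gives
subsurfaces \( P_1 \) and \( P_2 \), which we arrange so that their boundaries cross
twice and \( P_1 \cap P_2 \) is a M\"obius band with core \( c \). No complementary region
of \( \partial P_1 \cup \partial P_2 \) is a disk, so we may take both boundaries to be
geodesics in a hyperbolic metric. Since \( f \) fixes \( \partial P_i \) and
\( \partial X_i \), it preserves \( P_i \) up to isotopy. The geodesic representing
\( f(c) \) therefore lies in \( P_1 \cap P_2 \), and so \( f(c) = c \). Now apply the
Alexander method.
\end{proof}

Each two-sided curve \( a \) has a Dehn twist \( T_a \), defined up to inversion. Recall
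that \( fT_af^{-1} = T_{f(a)}^{\pm1} \), and that \( T_a = T_b^{\pm1} \) only if
\( a = b \); see \cite[Facts~3.6 and~3.7]{FM} and \cite[Section~4]{Stukow}. These
references treat finite type, but the two twists can be told apart by their action on
curves in a large finite-type subsurface, so the facts hold for \( S \).

\begin{theorem}
Let \( S \) be a surface. A subgroup of \( \mcg(S) \) that contains every Dehn twist has
at most one Polish group topology.
\end{theorem}

\begin{proof}
We may assume that \( S \) has infinite type. The Dehn twists form a countable set
invariant under conjugation. A mapping class commuting with all of them fixes every
two-sided curve, so it is trivial by Lemma~\ref{lem:two-sided}.
Corollary~\ref{cor:criterion} applies.
\end{proof}

Closed subgroups of Polish groups are Polish, so this proves
Theorem~\ref{thm:intro surfaces} and its extension \cite[Theorem~3.4]{GILV}.

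\section{Locally finite graphs}\label{sec:graphs}

Let \( \Gamma \) be a locally finite connected graph. A mapping class is \emph{compactly
supported} if some representative is the identity outside a finite subgraph. For example,
let \( e \) be an oriented edge, and let \( \omega \) be an edge loop at its initial
vertex that does not cross \( e \). The \emph{word map} \( W_{e,\omega} \) sends \( e \)
to the path \( \omega e \) and is the identity elsewhere. Its inverse is
\( W_{e,\omega^{-1}} \).

\begin{lemma}\label{lem:countable}
The compactly supported mapping classes form a countable set invariant under conjugation.
\end{lemma}

\begin{proof}
Such a class is specified by a finite subgraph and an edge path for each of its edges, so
there are countably many. Let \( k \) be the identity outside a finite subgraph, and let
\( f \) and \( f' \) be proper homotopy inverses. As \( f' \) is proper, \( fkf' \) agrees
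with \( ff' \) outside some finite subgraph \( K \). Restrict a proper homotopy from
\( ff' \) to the identity to the closure of \( \Gamma \ssm K \), and extend it over
\( K \) to a homotopy starting at \( fkf' \). This homotopy is proper because \( K \) is
compact, and it ends at a map that is the identity outside \( K \).
\end{proof}

In particular, \( \mcg(\Gamma) \) is countable when \( \Gamma \) is finite. \emph{Assume
from now on that \( \Gamma \) is infinite.} Fix a vertex \( o \), and let
\( F = \pi_1(\Gamma,o) \) act on the universal cover \( \tg \). We write elements of
\( F \) as reduced edge loops at \( o \). We write ends of the tree \( \tg \) as
\emph{rays}, meaning infinite reduced edge paths in \( \Gamma \) that start at \( o \).
Then \( F \) acts on the end space \( \partial\tg \) by concatenation and reduction. A
ray is \emph{embedded} if it visits no vertex twice. Embedded rays exist by K\"onig's
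lemma. They are not eventually periodic, so their stabilizers in \( F \) are trivial. We
may thus regard \( F \) as a subgroup of \( \Homeo(\partial\tg) \).

Let \( f \) represent \( g \in \mcg(\Gamma) \). Any lift \( \tilde f \) to \( \tg \)
satisfies \( \tilde f\gamma = \vp(\gamma)\tilde f \) for some automorphism \( \vp \) of
\( F \). Since \( \vp \) is injective and \( F \) acts properly, \( \tilde f \) is proper,
and the same holds for lifts of proper homotopies. So \( \tilde f \) induces a
homeomorphism \( h \) of \( \partial\tg \) with \( h\gamma h^{-1} = \vp(\gamma) \). We
call \( h \) a \emph{lift} of \( g \). The lifts of \( g \) form the coset \( Fh \), and a
product of lifts is a lift of the product. Consequently,
\begin{equation}\label{eq:commute}
\text{if \( h \) and \( t \) lift commuting classes, then \( ht = \gamma th \) for some
\( \gamma \in F \).}
\end{equation}

\begin{lemma}\label{lem:alexander}
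If \( g \in \mcg(\Gamma) \) has a lift \( h \) that commutes with \( F \) and fixes every
embedded ray, then \( g = 1 \).
\end{lemma}

\begin{proof}
A ray with an embedded tail is an \( F \)-translate of an embedded ray: take a shortest
path from \( o \) to the tail and then follow the tail. So \( h \) fixes all such rays.
Let \( Y \subset \tg \) be an unbounded half-tree. If \( Y \) projects injectively to
\( \Gamma \), then its ends have embedded tails and are fixed. Otherwise \( Y \) contains
points \( x \) and \( \gamma x \) with \( 1 \neq \gamma \in F \). Then \( Y \) meets the
axis of \( \gamma \), and so contains one of its ends. That end is the limit of
\( \gamma^n\rho \) or of \( \gamma^{-n}\rho \) for an embedded ray \( \rho \), so it is
fixed. Thus the fixed points of \( h \) are dense, and \( h \) is the identity.

Let \( \tilde f \) induce \( h \), and let \( \widetilde H \) be the homotopy that slides
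each \( x \in \tg \) to \( \tilde f(x) \) along the segment between them. It is
\( F \)-equivariant, so it covers a homotopy \( H \) from the identity to \( f \). If
\( x_n \) converges to an end, then \( \tilde f(x_n) \) converges to the same end, and so
does the segment \( [x_n,\tilde f(x_n)] \). Hence \( \widetilde H \) is proper. Each
compact \( K \subset \Gamma \) is the image of a compact \( \widetilde K \subset \tg \),
and by equivariance \( H^{-1}(K) \) is the image of \( \widetilde H^{-1}(\widetilde K) \).
So \( H \) is proper.
\end{proof}

The word map \( W_{e,\omega} \) has a lift \( t \) that acts on rays, and by conjugation
on \( F \), through the substitution \( e \mapsto \omega e \). No letter \( e^{\pm1} \)
cancels in the subsequent reduction. Indeed, a loop between \( e \) and \( e^{-1} \) is
unchanged, and a loop between \( e^{-1} \) and \( e \) is only conjugated by \( \omega \).
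So if \( u \) does not cross \( e \), then
\begin{equation}\label{eq:prefix}
t(u\,e\cdots) = [u\omega]\,e\cdots
\qquad\text{and}\qquad
t(u\,e^{-1}\cdots) = u\,e^{-1}\cdots,
\end{equation}
where brackets denote reduction. Moreover, \( t \) fixes each ray that avoids \( e \) and
commutes with each element of \( F \) that avoids \( e \).

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:rank two}
If \( \Gamma \) has rank at least two and \( g \in \mcg(\Gamma) \) commutes with every
word map, then \( g = 1 \).
\end{proposition}

\begin{proof}
Let \( h \) be a lift of \( g \), with automorphism \( \vp \), and fix non-commuting
\( a, b \in F \). Let \( \rho = e_1e_2\cdots \) be an embedded ray, and put
\( p_n = e_1\cdots e_{n-1} \) and \( \eta = h\rho \).

Given \( 1 \neq w \in F \), take any \( n \) so large that none of \( a \), \( b \),
\( w \), \( \vp(a) \), \( \vp(b) \), \( \vp(w) \) crosses \( e_n \). Let \( t \) be the
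above lift of \( W_{e_n,\omega} \), where \( \omega = p_n^{-1}wp_n \). Then
\( t\rho = w\rho \). By \eqref{eq:commute}, we have \( ht = \gamma th \) with
\( \gamma \in F \). Conjugating \( a \) by both sides gives
\( \vp(a) = \gamma\vp(a)\gamma^{-1} \), and likewise for \( b \). As \( F \) is free, this
forces \( \gamma = 1 \). Therefore
\[
t\eta = ht\rho = hw\rho = \vp(w)\eta .
\]

The right side differs from \( \eta \), because \( w\rho \neq \rho \). So \( \eta \)
crosses \( e_n \). Let \( u_n \) be the part of \( \eta \) before its first crossing. The
corresponding part of \( \vp(w)\eta \) is \( [\vp(w)u_n] \), which is not \( u_n \). By
\eqref{eq:prefix}, the first crossing is in the forward direction and
\( [\vp(w)u_n] = [u_n\omega] \). In other words,
\[
\vp(w) = c_nwc_n^{-1}, \qquad\text{where } c_n = [u_np_n^{-1}] \in F .
\]

Note that \( c_n \) does not depend on \( w \). At most one element \( c \in F \)
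conjugates \( a \) to \( \vp(a) \) and \( b \) to \( \vp(b) \). Taking \( w = a \) and
\( w = b \), we see that \( c \) exists and that \( c_n = c \) for all large \( n \),
whichever \( \rho \) we started with. It follows that \( \vp \) is conjugation by \( c \).
Also, \( \eta \) begins with \( u_n = [cp_n] \) for all large \( n \), so
\( h\rho = c\rho \). Thus the lift \( c^{-1}h \) commutes with \( F \) and fixes every
embedded ray, and \( g = 1 \) by Lemma~\ref{lem:alexander}.
\end{proof}

In rank one the lifts can be written down explicitly.

\begin{proposition}\label{prop:rank one}
Let \( \Gamma \) have rank one. If \( \Gamma \) has at most two ends, then
\( \mcg(\Gamma) \) is countable. Otherwise, only the identity commutes with every
compactly supported mapping class.
\end{proposition}

\begin{proof}
Collapse all but one edge of the unique cycle. This is a proper homotopy equivalence, and
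it preserves compact support by the proof of Lemma~\ref{lem:countable}. So we may assume
that \( \Gamma \) is a tree with a loop \( a \) attached at \( o \). The set \( R \) of
embedded rays is then in bijection with the ends of \( \Gamma \). The rays with trivial
stabilizer are the \( a^k\rho \) with \( k \in \Z \) and \( \rho \in R \). A lift \( h \)
of a mapping class \( g \) permutes them and normalizes \( F = \langle a\rangle \), so
\[
h(a^k\rho) = a^{\varepsilon k + m(\rho)}\,\pi(\rho)
\]
for a sign \( \varepsilon \), a function \( m\colon R \to \Z \) and a permutation
\( \pi \) of \( R \). These data determine \( g \) by Lemma~\ref{lem:alexander}, which
proves the first assertion.

Now let \( |R| \geq 3 \), and let \( g \) commute with every compactly supported class.
Take an edge \( e \) of the tree, oriented away from \( o \), and let
\( \chi\colon R \to \{0,1\} \) indicate the rays that cross it. The word map inserting
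\( a \) into \( e \) has the lift \( a^k\rho \mapsto a^{k+\chi(\rho)}\rho \). Hence
\eqref{eq:commute} says that \( \varepsilon\chi - \chi\circ\pi \) is constant on \( R \).
Given \( \rho \in R \), choose \( \rho' \in R \) with
\( \rho \notin \{\rho',\pi(\rho')\} \). Choose \( e \) so far along \( \rho \) that no
member of \( \{\rho',\pi(\rho'),\pi(\rho)\} \ssm \{\rho\} \) crosses it. Evaluating at
\( \rho' \) shows that the constant is zero. Evaluating at \( \rho \) then gives
\( \varepsilon = 1 \) and \( \pi(\rho) = \rho \).

Finally, the map reversing the loop \( a \) has the lift \( a^k\rho \mapsto a^{-k}\rho \).
For this lift, \eqref{eq:commute} says that \( 2m \) is constant. So \( m \) is constant,
and Lemma~\ref{lem:alexander} applies to \( a^{-m}h \).
\end{proof}

The mapping class group of a tree is the homeomorphism group of its end space
\cite[Corollary~2.3]{AB}. At this point \cite{GILV} appeals to \cite{Kallman}. We give a
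direct argument from Lemma~\ref{lem:criterion} instead.

\begin{proposition}\label{prop:trees}
If \( E \) is compact, metrizable and zero-dimensional, then \( G = \Homeo(E) \) has at
most one Polish group topology.
\end{proposition}

\begin{proof}
We may assume that \( E \) is infinite. Let \( g \) belong to every algebraically open
subgroup of \( G \). We show that \( g = 1 \).

For a clopen set \( A \), let \( G_A \) be the subgroup supported in \( A \), and let
\( Z_A \) be its centralizer. In any Polish group topology \( Z_A \) is closed, and hence
so is its normalizer. The normalizer contains the stabilizer of \( A \), which has
countable index because \( E \) has countably many clopen sets. By Lemma~\ref{lem:baire},
\( g \) normalizes \( Z_A \); that is, \( Z_{gA} = Z_A \).

Suppose that \( g \) moves a non-isolated point. Then \( gA \cap A = \varnothing \) for
some infinite clopen set \( A \). So \( G_A \subseteq Z_{gA} = Z_A \), and \( G_A \) is
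abelian. But \( A \) contains three isolated points or three disjoint clopen Cantor sets,
and \( G_A \) permutes these arbitrarily, a contradiction.

The transpositions of isolated points form a countable set invariant under conjugation,
so \( g \) commutes with all of them. Hence \( g \) fixes every isolated point, unless
there are exactly two. In that case \( G = \Homeo(C) \times \Z/2 \) for a Cantor set
\( C \). Since \( \Homeo(C) \) is simple \cite{Anderson} and nonabelian, it is the
commutator subgroup of \( G \). It is therefore analytic in every Polish group topology,
and so algebraically open by Lemma~\ref{lem:baire}. Thus \( g \) fixes the isolated points
in this case as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro graphs}]
A Polish group topology exists by \cite[Section~4]{AB}, and we may assume that
\( \mcg(\Gamma) \) is uncountable. In rank zero, use Proposition~\ref{prop:trees}. In
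positive rank, let \( D \) be the set of compactly supported classes. Its elements have
countable conjugacy classes by Lemma~\ref{lem:countable}, and its centralizer is trivial
by Proposition~\ref{prop:rank two} or~\ref{prop:rank one}. Apply
Corollary~\ref{cor:criterion}.
\end{proof}

\subsection{Closed subgroups}

Corollary~\ref{cor:criterion} also applies to subgroups containing \( D \), and in rank at
least two we may take \( D \) to be the set of word maps. This gives the following version
of \cite[Proposition~4.12]{GILV}, in which the second hypothesis of that proposition is no
longer needed.

\begin{proposition}
Let \( \Gamma \) be a locally finite connected graph of positive rank. A closed subgroup
of \( \mcg(\Gamma) \) containing every compactly supported class has exactly one Polish
group topology. In rank at least two, it is enough that the subgroup contain every word
map. \qed
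\end{proposition}

The \emph{pure mapping class group} \( \pmcg(\Gamma) \) is the kernel of the action on the
ends of \( \Gamma \). It is closed, contains every compactly supported class, and is
trivial when \( \Gamma \) is a tree \cite[Section~2.3]{DHK}.

\begin{corollary}
For every locally finite connected graph \( \Gamma \), there is exactly one Polish group
topology on \( \pmcg(\Gamma) \). \qed
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AB}
Y.~Algom-Kfir and M.~Bestvina,
\emph{Groups of proper homotopy equivalences of graphs and Nielsen realization},
arXiv:2109.06908.

\bibitem{Anderson}
R.~D.~Anderson,
\emph{The algebraic simplicity of certain groups of homeomorphisms},
Amer. J. Math. \textbf{80} (1958), 955--963.

\bibitem{BDR}
M.~Bestvina, G.~Domat and K.~Rafi,
\emph{Classification of stable surfaces with respect to automatic continuity},
preprint, 2024.

\bibitem{DHK}
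G.~Domat, H.~Hoganson and S.~Kwak,
\emph{Coarse geometry of pure mapping class groups of infinite graphs},
Adv. Math. \textbf{413} (2023); arXiv:2201.02559.

\bibitem{FM}
B.~Farb and D.~Margalit,
\emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{FS}
J.~Frisch and F.~Shinko,
\emph{Quotients by countable subgroups are hyperfinite},
arXiv:1909.08716.

\bibitem{GILV}
T.~Ghaswala, S.~Iyer, R.~A.~Lyman and N.~G.~Vlamis,
\emph{Mapping class groups have a unique Polish group structure},
arXiv:2608.27218.

\bibitem{HH}
J.~Hern\'andez Hern\'andez and C.~E.~Hidber,
\emph{First integral cohomology group of the pure mapping class group of a
non-orientable surface of infinite type},
arXiv:2104.02684.

\bibitem{HMV}
J.~Hern\'andez Hern\'andez, I.~Morales and F.~Valdez,
\emph{The Alexander method for infinite-type surfaces},
Michigan Math. J. \textbf{68} (2019); arXiv:1703.00407.

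\bibitem{HKRSU}
T.~Hill, M.~C.~Kopreski, R.~Rechkin, G.~Shaji and B.~Udall,
\emph{Automorphisms of the sphere complex of an infinite graph},
preprint, 2024.

\bibitem{Kallman}
R.~R.~Kallman,
\emph{Uniqueness results for homeomorphism groups},
Trans. Amer. Math. Soc. \textbf{295} (1986), 389--396.

\bibitem{Kechris}
A.~S.~Kechris,
\emph{Classical descriptive set theory},
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Stukow}
M.~Stukow,
\emph{Dehn twists on nonorientable surfaces},
Fund. Math. \textbf{189} (2006), 117--147.

\end{thebibliography}

\end{document}
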